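# Meinardus' theorem on the closed unit disc, with applications to sign changes and zeros of partition polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Meinardus theorem for $\prod_j(1-zq^j)^{-a_j}$ on the closed disc $|z|\le1$. This solves an open problem of Bridges, Franke and Males and one of Bridges, Franke and Garnowski. It applies to partitions into powers, polynomial values and primes. We also show that, for every infinite set of parts and every modulus $b\ge3$, the race between two residue classes of the number of parts changes lead infinitely often. Finally, we find the curve along which almost all zeros of Stanley's partition polynomials lie.

## 1. Introduction

Let $a_j\ge0$, write $e(x)=e^{2\pi ix}$, and put
$$F(z,q)=\prod_{j\ge1}(1-zq^j)^{-a_j}=\sum_{n\ge0}Q_n(z)q^n .$$
If $a_j$ is the indicator of a set, $Q_n$ counts partitions into that set by number of parts. If $a_j=j$, it counts plane partitions by trace. The number of objects of size $n$ whose statistic is $r \bmod b$ is
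$$p(r,b;n)=\frac1b\sum_{z^b=1}z^{-r}Q_n(z).$$
Biases between residue classes are therefore governed by $Q_n$ on the unit circle.

### Previous results

* For $z=1$ there are the general theorems of Meinardus [Me] and Roth–Szekeres [RS].
* For $|z|<1$, Parry [Pa] proved a general theorem. It assumes bounds for all rational twists of $\sum a_jj^{-s}$, with a prescribed dependence on the denominator.
* At roots of unity, Bridges, Franke and Garnowski [BFG] treated $a_j=1$. They left the other points of the circle as an open problem.
* Bridges, Franke and Males [BFM] treated $a_j=j$ at roots of unity. They posed the general case as an open problem, since their method seemed to need "an excessive number" of hypotheses. They singled out partitions into $\ell$-th powers.
* For powers, Ciolan [Ci] treated $z=-1$ and asked about moduli $b>2$. Zhou [Zh] proved equidistribution modulo $b$ for polynomial parts.
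* Stanley asked where the zeros of $Q_n$ lie when $a_j=1$. Boyer–Goh [BG1, BG2] and Boyer–Parry [BP1, BP2] determined their limit set for $a_j=1$ and $a_j=j$. For $a_j=1$, almost all zeros tend to the unit circle. From computations, [BG1] predicted that they lie outside it and converge at the rate $n^{-1/2}$.

### The general theorem

Powers and logarithms are principal. For $\theta\in\mathbb T=\mathbb R/\mathbb Z$ put
$$S(x,\theta)=\sum_{j\le x}a_je(j\theta),\qquad A(x)=S(x,0).$$
Call $(a_j)$ *regular of index* $\alpha>0$ if the following hold.

* **(R1)** $A(ux)/A(x)\to u^\alpha$ as $x\to\infty$, for each $u>0$.
* **(R2)** $c(\theta)=\lim_{x\to\infty} S(x,\theta)/A(x)$ exists for each $\theta$.
* **(R3)** For each $\varepsilon>0$ there are $R>0$ and a finite nonempty set $E\subset\mathbb T$ such that $|S(x,\theta)|\le\varepsilon A(x)$ whenever $\operatorname{dist}(\theta,E)\ge R/x$.

No rate of convergence and no analytic continuation is assumed. For $|z|\le1$ define
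$$\Lambda_\theta(z)=\sum_{m\ge1}\frac{c(m\theta)z^m}{m^{1+\alpha}},\qquad \lambda(z)=\sup_{\theta\in\mathbb T}\operatorname{Re}\big(\Lambda_\theta(z)^{1/(1+\alpha)}\big),\qquad U(z)=\Big(1+\frac1\alpha\Big)\lambda(z).$$
We will see that $\lambda$ is continuous and nonnegative. If $\lambda(z)>0$, a *dominant saddle* is a pair $(\theta,w)$ with
$$w^{1+\alpha}=\Lambda_\theta(z),\qquad \operatorname{Re}w=\lambda(z).$$
We then call $\theta$ a *dominant frequency*. The dominant saddles form a finite nonempty set.

Choose $t=t_n>0$ with $nt\sim\alpha\sum_ja_je^{-jt}$, and put $N=nt$. Then $t\to0$ and $N=n^{\alpha/(1+\alpha)+o(1)}$.

**Theorem 1.** *Let $(a_j)$ be regular, and let $z_n\to z$ with $|z_n|\le1$.*

*(i) We have $|Q_n(z_n)|\le e^{(U(z)+o(1))N}$.*

*(ii) Suppose $\lambda(z)>0$, with dominant saddles $(\theta_\nu,w_\nu)$, $1\le\nu\le d$. Then $F(z_n,q)q^{-n}$ has critical points $q_\nu=e(\theta_\nu)e^{-t(w_\nu+o(1))}$, and*
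$$Q_n(z_n)=\sum_{\nu=1}^d(1+o(1))\Big(\frac{tw_\nu}{2\pi(1+\alpha)n}\Big)^{1/2}F(z_n,q_\nu)\,q_\nu^{-n}.$$
*Each term has modulus $e^{(U(z)+o(1))N}$.*

*(iii) In the situation of (ii), $\max_{0\le m<d}|Q_{n-m}(z_n)|=e^{(U(z)+o(1))N}$.*

For a closed formula we use two hypotheses of Meinardus' kind. Put $D_{r,k}(s)=\sum_{j\equiv r\,(k)}a_jj^{-s}$.

* **(M1)** Each $D_{r,k}$ converges for $\operatorname{Re}s>\alpha>0$ and continues to some half-plane $\operatorname{Re}s\ge-\delta$, $0<\delta<1$. There it has polynomial growth and no singularity except possibly a simple pole at $\alpha$. Also $K:=\Gamma(1+\alpha)\operatorname{Res}_{s=\alpha}D_{0,1}(s)>0$.
* **(M2)** Condition (R3) holds with $E\subset\mathbb Q/\mathbb Z$.

No uniformity in $k$ is required. For $\theta=h/k$ in lowest terms and $r\bmod k$, put $y_r=ze(hr/k)$ and
$$\kappa_\theta=\sum_{r:\,y_r=1}D_{r,k}(0),\qquad \omega_\theta(z)=\prod_{r:\,y_r=1}e^{D_{r,k}'(0)}\prod_{r:\,y_r\ne1}(1-y_r)^{-D_{r,k}(0)} .$$

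**Theorem 2.** *Assume (M1) and (M2). Then $(a_j)$ is regular, and we may take $t=(K/n)^{1/(1+\alpha)}$. For each fixed $|z|\le1$ with $\lambda(z)>0$, the dominant frequencies are rational and*
$$Q_n(z)=\sum_{(\theta,w)\ \mathrm{dominant}}(1+o(1))\,e(-n\theta)\,\omega_\theta(z)\,\frac{(tw)^{1/2-\kappa_\theta}}{\sqrt{2\pi(1+\alpha)n}}\;e^{(1+1/\alpha)ntw}.\tag{1}$$

For $z=1$, the term $\theta=0$ is Meinardus' formula. For $a_j=1$ and $a_j=j$, formula (1) extends [BFG] and [BFM] to the whole circle, with no Diophantine condition on $z$. (For $a_j=j$ and $z=-1$ it gives $2^{7/9}$ where the preprint [BFM] prints $2^{3/4}$.)

The condition $\lambda(z)>0$ holds for all $z\neq0$ when $\alpha>1$, and also for the primes (§4). The next theorem proves it for polynomial values.

### Polynomial parts and powers

**Theorem 3.** *Let $f:\mathbb N\to\mathbb N$ be a polynomial of degree $\ell\ge2$, and let $a_j=\#\{x:f(x)=j\}$.*

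*(a) Conditions (M1) and (M2) hold with $\alpha=1/\ell$, and $\lambda(z)>0$ for all $0<|z|\le1$. So (1) holds for all these $z$.*

*(b) Let $f(x)=x^\ell$ and $\theta=h/k$. Let $x$ run over $1,\dots,k$, and let $X$ be the set of $x$ with $ze(\theta x^\ell)=1$. Then $K=\Gamma(1+1/\ell)/\ell$ and*
$$\Lambda_\theta(z)=\frac1k\sum_{x}\operatorname{Li}_{1+1/\ell}\big(ze(\theta x^\ell)\big),\qquad \kappa_\theta=\sum_{x\in X}\Big(\frac12-\frac xk\Big),$$
$$\omega_\theta(z)=\prod_{x\in X}\Big(\frac{\Gamma(x/k)\,k^{x/k-1/2}}{\sqrt{2\pi}}\Big)^{\ell}\prod_{x\notin X}\big(1-ze(\theta x^\ell)\big)^{x/k-1/2}.$$

*(c) There is an absolute constant $\ell_0$ with the following property. If $f(x)=x^\ell$, $z$ has order $b$, and $\ell\ge\max(\ell_0,b^3)$, then the dominant frequencies are exactly those $h/b$ for which $ze(hx^\ell/b)=1$ has a solution.*

Ciolan's bias modulo 2 is periodic in $n$ for every $\ell$. Modulo 3, the behaviour depends on the parity of $\ell$.

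**Corollary 4.** *Consider partitions into $\ell$-th powers, with $\ell$ sufficiently large. If $\ell$ is odd, then for all large $n$*
$$p(n,3;n)>p(n-1,3;n)>p(n+1,3;n).$$
*If $\ell$ is even, each of the six orderings of these three numbers holds for a set of $n$ of density $1/6$.*

### Sign changes

Fix $r\not\equiv r'\pmod b$ and put $\Delta(n)=p(r,b;n)-p(r',b;n)$.

**Theorem 5.** *(a) Let $b\ge3$. Suppose only that $\sum a_j=\infty$ and that $\sum a_jq^j$ converges for $|q|<1$. Then $\Delta(n)$ changes sign infinitely often. If (R1) holds, there are $\gg N$ sign changes up to $n$.*

*(b) Assume (M1), (M2), and $|c(\theta)|<1$ for $\theta\neq0$. This includes the $\ell$-th powers for every $\ell$. For every sufficiently large $b$ there are $B>0$ and $\gamma\in\mathbb R$ such that*
$$\Delta(n)=Bn^{-\frac{2+\alpha}{2+2\alpha}}\,e^{\beta_1N}\big(\cos(\beta_2N+\gamma)+o(1)\big).$$
*Here $N=(Kn^\alpha)^{1/(1+\alpha)}$ and $\beta_1+i\beta_2=(1+1/\alpha)\operatorname{Li}_{1+\alpha}(e(1/b))^{1/(1+\alpha)}$.*

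Part (a) is false for $b=2$: partitions into powers of two have $F(-1,q)=1-q$.

### Zeros

Assume (M1), (M2), $a_1>0$, and $\lambda>0$ on the unit circle. Then $Q_n$ has degree $n$. Only finitely many $\theta$ are dominant somewhere on the circle; let $k_0$ be a common denominator for them. Call $n$ *good* if, for each such $\theta$,
$$\sum_{\theta':\ \Lambda_{\theta'}\equiv\Lambda_\theta}e(n\theta')\ne0 .$$
All multiples of $k_0$ are good.

**Theorem 6.** *Let $\varepsilon>0$, and let $I$ be an arc of the unit circle of normalized length $|I|$. As $n\to\infty$ through good integers, $Q_n$ has $(|I|+o(1))n$ zeros $z$ with $z/|z|\in I$ and*
$$\big|\,t^{-1}\log|z|-U(z/|z|)\,\big|<\varepsilon .$$

**Corollary 7.** *Let $n\to\infty$ through all integers. For Stanley's polynomials ($a_j=1$), all but $o(n)$ of the zeros $z=|z|e^{i\phi}$ satisfy*
$$|z|=1+\frac{2+o(1)}{\sqrt n}\,\max_{k\le3}\frac1k\operatorname{Re}\sqrt{\operatorname{Li}_2(e^{ik\phi})}.$$
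*The largest zero has modulus $1+(\pi\sqrt{2/3}+o(1))/\sqrt n$. For plane partitions ($a_j=j$), all but $o(n)$ of the zeros satisfy*
$$|z|=1+\frac{3+o(1)}{(4n)^{1/3}}\,\max_{k\le2}\frac1k\operatorname{Re}\sqrt[3]{\operatorname{Li}_3(e^{ik\phi})}.$$

### Scope and method

As in Parry's theorem, several dominant terms may cancel for some $n$. For those $n$ the formula gives only an upper bound. Theorem 1(iii) shows that the exponential rate is still attained in every window of $d$ consecutive integers. In general the dominant frequencies come from a finite maximization, for which we claim no closed form.

The main difficulty in [BFG] and [BFM] is to find cancellation in sums $\sum z^m/m$ on the minor arcs. We need no such cancellation. The expansion (4) below converges absolutely at the scale of the main term, so it can be cut off after a bounded number of terms. Truncating this expansion is a familiar device at $z=1$ [Va2, Ga]. Here it reduces the problem to finitely many arcs of length $O(t)$, on which local uniform convergence suffices for the saddle point method.

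## 2. Proof of Theorem 1

For $\operatorname{Re}\tau>0$ put $g(\theta,\tau)=\sum_ja_je(j\theta)e^{-j\tau}$, and write $g(t)=g(0,t)$. Partial summation gives
$$g(\theta,tw)=w\int_0^\infty S(u/t,\theta)e^{-uw}\,du.\tag{2}$$
By (R1) and Potter's bounds [BGT, Theorem 1.5.6], we have $A(ux)\ll(u^{\alpha/2}+u^{2\alpha})A(x)$ for all $u>0$ and all large $x$. Apply this bound and dominated convergence to (2). As $t\to0$ we obtain
$$g(t)\sim\Gamma(1+\alpha)A(1/t),\qquad \frac{g(\theta,tw)}{g(t)}\to c(\theta)w^{-\alpha},\qquad g(mt)\ll m^{-\alpha/2}g(t).\tag{3}$$
The limit is locally uniform in $\operatorname{Re}w>0$, and the last bound is uniform in $m\ge1$. In particular $g(t)=t^{-\alpha+o(1)}$. This gives the size of $N$ stated above, and hence $\log n=o(N)$.

Expanding the logarithm gives
$$\Phi_z(\theta,\tau):=\log F\big(z,e(\theta)e^{-\tau}\big)=\sum_{m\ge1}\frac{z^m}{m}\,g(m\theta,m\tau).\tag{4}$$

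**Lemma 8.** *(a) For fixed $\theta$, we have $\Phi_z(\theta,tw)/g(t)\to\Lambda_\theta(z)w^{-\alpha}$ as $t\to0$. The limit is uniform in $|z|\le1$ and locally uniform in $\operatorname{Re}w>0$.*

*(b) For each $\varepsilon>0$ there are a finite set $E_\varepsilon$ and $R>0$ such that, for small $t$ and all $|z|\le1$,*
$$|\Phi_z(\theta,t)|\le\varepsilon g(t)\quad\text{whenever}\quad\operatorname{dist}(\theta,E_\varepsilon)\ge Rt .$$

*Proof.* By (3), the terms of (4) with $m>M$ contribute $O(M^{-\alpha/2}g(t))$, uniformly in $\theta$ and $z$. So we may pass to the limit term by term, which gives (a).

For (b), fix $M$ so that this tail is at most $\varepsilon g(t)/2$. We may assume $\varepsilon<1$. Put $\eta=\varepsilon/(8M)$, take $E$ and $R_0$ from (R3) for $\eta$, and let $R=R_0/\eta$. Suppose $\operatorname{dist}(\theta,E)\ge Rt$. Splitting (2) at $u=\eta$ gives, for every $t>0$,
$$|g(\theta,t)|\le\eta A(1/t)+\eta g(t)\le4\eta g(t).$$
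Now let $E_\varepsilon=\{\theta:m\theta\in E\text{ for some }1\le m\le M\}$. If $\operatorname{dist}(\theta,E_\varepsilon)\ge Rt$, then $\operatorname{dist}(m\theta,E)\ge Rmt$ for all $m\le M$. So the first $M$ terms of (4) contribute at most $4\eta Mg(t)=\varepsilon g(t)/2$. ∎

Combining (a) and (b) gives
$$\sup_{|z|\le1}|\Lambda_\theta(z)|\le\varepsilon\qquad(\theta\notin E_\varepsilon).\tag{5}$$
Hence $\lambda$ is continuous and nonnegative. On a compact set where $\lambda>0$, the supremum is attained and only finitely many frequencies are ever dominant.

The next lemma is essentially due to Parry [Pa].

**Lemma 9.** *Let $\Lambda\in\mathbb C$, $\sigma>0$ and $\rho=\max\big(0,\operatorname{Re}(\Lambda^{1/(1+\alpha)})\big)$. Then*
$$\sup_{\operatorname{Re}w=\sigma}\operatorname{Re}(\Lambda w^{-\alpha})=\rho^{1+\alpha}\sigma^{-\alpha}.$$
*If $\sigma=\rho$, the supremum is attained exactly where $w^{1+\alpha}=\Lambda$. Also $\operatorname{Re}\Lambda\le\rho^{1+\alpha}\le|\Lambda|$.*

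*Proof.* The function tends to $0$ at both ends of the line. It is stationary exactly where $s=\Lambda w^{-1-\alpha}$ is real, and its value there is $s\sigma$.

The stationary points with $s>0$ correspond to the solutions $w'=s^{1/(1+\alpha)}w$ of $w'^{1+\alpha}=\Lambda$ in the right half-plane. Their values are $s\sigma=(\operatorname{Re}w')^{1+\alpha}\sigma^{-\alpha}$. Among these solutions, the principal root has the largest real part. This proves the first two statements. Taking $w=\sigma=1$ gives $\operatorname{Re}\Lambda\le\rho^{1+\alpha}$, and the other inequality is clear. ∎

**Proof of Theorem 1(i).** Write $\lambda=\lambda(z)$ and $U=U(z)$. For fixed $\theta$, Lemma 8(a) gives
$$\psi_n(w):=N^{-1}\Phi_{z_n}(\theta,tw)+w\ \longrightarrow\ \psi(w):=\alpha^{-1}\Lambda_\theta(z)w^{-\alpha}+w$$
locally uniformly. The derivatives converge too.

Fix $\sigma,\varepsilon>0$. On the circle $|q|=e^{-\sigma t}$, take as major arcs
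$$q=e(\theta)e^{-tw},\qquad\theta\in E_\varepsilon,\quad \operatorname{Re}w=\sigma,\quad|\operatorname{Im}w|\le2\pi R\sigma .$$
They are disjoint for large $n$. On them $F(z_n,q)q^{-n}=e(-n\theta)e^{N\psi_n(w)}$. Off them, Lemma 8(b) gives
$$N^{-1}\log|F(z_n,q)q^{-n}|\le\sigma+\varepsilon\sigma^{-\alpha}/\alpha+o(1).$$
Using Lemma 9 on the major arcs and letting $\varepsilon\to0$, we find
$$\max_{|q|=e^{-\sigma t}}N^{-1}\log|F(z_n,q)q^{-n}|\le\sigma+\lambda^{1+\alpha}\sigma^{-\alpha}/\alpha+o(1).\tag{6}$$
Part (i) follows from Cauchy's estimate with $\sigma=\lambda$, or with $\sigma\to0$ if $\lambda=0$.

**Proof of (ii).** Take $\sigma=\lambda$ and $\varepsilon<\lambda^{1+\alpha}$. Enlarge $R$ so that every dominant saddle is interior to a major arc. By Lemma 9, $\operatorname{Re}\psi\le U$ on the major arcs, with equality only at dominant saddles.

So for any small fixed $\eta>0$ there is $\delta>0$ such that Cauchy's integral equals $O(e^{(U-\delta)N})$ plus the terms
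$$\frac{t\,e(-n\theta_\nu)}{2\pi i}\int_{w_\nu-i\eta}^{w_\nu+i\eta}e^{N\psi_n(w)}\,dw,\qquad 1\le \nu\le d.$$

We have $\psi'(w_\nu)=0$, and $\psi''(w_\nu)=(1+\alpha)/w_\nu$ has positive real part. Choose $\eta$ so that $\operatorname{Re}\psi_n''\ge c_0>0$ on $|w-w_\nu|\le2\eta$ for large $n$. By Hurwitz's theorem, $\psi_n'$ has a zero $\tilde w_n\to w_\nu$. Put $q_\nu=e(\theta_\nu)e^{-t\tilde w_n}$.

Translate the segment so that its centre is $\tilde w_n$. The two connecting segments shrink to the points $w_\nu\pm i\eta$, where $\operatorname{Re}\psi<U$, so they are exponentially negligible. On the new segment put $w=\tilde w_n+iu/\sqrt N$. By Taylor's formula,
$$N\big(\psi_n(w)-\psi_n(\tilde w_n)\big)\to-\frac{(1+\alpha)u^2}{2w_\nu},$$
and the left side has real part at most $-c_0u^2/2$. Dominated convergence shows that the contribution is $(1+o(1))T_\nu$, where $T_\nu$ is the term stated in (ii).

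Since $\operatorname{Re}\psi_n(\tilde w_n)\to U$ and $\log n=o(N)$, we have $|T_\nu|=e^{(U+o(1))N}$. This absorbs the other errors.

**Proof of (iii).** The upper bound follows from (6). For the lower bound, choose $\mu$ with $|T_\mu|$ maximal and put
$$P(q)=\prod_{\nu\ne\mu}\frac{q-q_\nu}{q_\mu-q_\nu}.$$
At most two dominant saddles share a frequency. So at most one denominator is $\asymp t$, and the others are $\asymp1$. Hence $P$ has coefficients $O(1/t)$.

Moreover, $P(e(\theta_\nu)e^{-tw})$ is locally bounded in $w$ for each $\nu$, because a small denominator is always matched by a numerator of size $O(t)$. These functions are therefore equicontinuous. The proof of (ii) now gives
$$[q^n]\,P(q)F(z_n,q)=\sum_\nu\big(P(q_\nu)+o(1)\big)T_\nu\sim T_\mu .$$
The left side is $O\big(t^{-1}\max_{0\le m<d}|Q_{n-m}(z_n)|\big)$. ∎

## 3. Proof of Theorem 2

Let $\rho_r$ be the residue of $D_{r,k}$ at $\alpha$, and let $\rho=\sum_r\rho_r$. The Wiener–Ikehara theorem gives
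$$\sum_{j\le x,\ j\equiv r\,(k)}a_j=(\rho_r/\alpha+o(1))x^\alpha .$$
This proves (R1), and (R2) for rational $\theta$. For irrational $\theta$, (M2) gives $c(\theta)=0$, so $\Lambda_\theta=0$. It also follows that $g(t)\sim Kt^{-\alpha}/\alpha$ and
$$\Lambda_{h/k}(z)=\sum_{r\bmod k}\frac{\rho_r}{\rho}\operatorname{Li}_{1+\alpha}(y_r).\tag{7}$$

Mellin inversion gives
$$\Phi_z(h/k,\tau)=\sum_{r\bmod k}\frac1{2\pi i}\int_{(\alpha+1)}\Gamma(s)\operatorname{Li}_{1+s}(y_r)D_{r,k}(s)\tau^{-s}\,ds .$$
If $|y|\le1$ and $y\neq1$, the partial sums of $\sum y^m$ are bounded. So $\operatorname{Li}_{1+s}(y)$ is holomorphic and $O(1+|s|)$ on $\operatorname{Re}s\ge-\delta$. If $y=1$, then $\Gamma(s)\zeta(1+s)=s^{-2}+O(1)$ near $0$.

Shift the contour to $\operatorname{Re}s=-\delta$. With $\theta=h/k$ and $N=Kt^{-\alpha}$, we get
$$N\psi_n(w)=N\psi(w)-\kappa_\theta\log(tw)+\log\omega_\theta(z)+O(t^\delta)$$
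locally uniformly in $\operatorname{Re}w>0$. Hence $\psi_n'=\psi'+O(1/N)$, so $\tilde w_n=w_\nu+O(1/N)$. Therefore $N\psi(\tilde w_n)=(1+1/\alpha)Nw_\nu+o(1)$. Substituting into Theorem 1(ii) proves (1). ∎

**Remark.** Section 2 uses only that the coefficients $z^m$ in (4) are bounded. So both theorems hold for finite products and quotients of functions $F(z_m,q)$, with $\Lambda_\theta$, $\kappa_\theta$ and $\log\omega_\theta$ combined additively. The case $F(1,q)/F(z,q)$ covers the plane overpartition and cylindric partition products in [BFM].

## 4. Examples and the proof of Theorem 3

We will use that
$$\operatorname{Li}_s(z)\ne0\qquad(s>1,\ 0<|z|\le1).\tag{8}$$
This is clear at $z=1$. Otherwise write $(1-z)\operatorname{Li}_s(z)/z=1-\sum_{m\ge1}(m^{-s}-(m+1)^{-s})z^m$. The coefficients in this sum are positive and add up to $1$, so the right side is nonzero.

Since $\Lambda_0=\operatorname{Li}_{1+\alpha}$, it follows that $\lambda(z)>0$ whenever $\alpha>1$ and $z\neq0$.

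### 4.1 Examples

**Almost periodic weights.** Let $a_j=j^{\alpha-1}\chi(j)$. Suppose $\chi\ge0$ has positive mean and is a limit of trigonometric polynomials in the seminorm $\limsup_x x^{-1}\sum_{j\le x}|\cdot|$. Then $(a_j)$ is regular. Indeed, partial summation reduces (R1)–(R3) to the case of trigonometric polynomials, where one uses
$$\sum_{j\le x}j^{\alpha-1}e(j\theta)=o(x^\alpha)\quad\text{as }x\|\theta\|\to\infty.$$
This covers the squarefree numbers and Beatty sequences. If $\chi$ is periodic, (M1) and (M2) hold, since $D_{r,k}$ is then a combination of Hurwitz zeta functions.

**Primes.** The theorems of Siegel–Walfisz and Vinogradov [Va1, Ch. 3] give the following. If $\theta=h/k+\beta$ with $(h,k)=1$ and $k,\ x|\beta|\le(\log x)^{10}$, then
$$S(x,\theta)\log x=\frac{\mu(k)}{\varphi(k)}\sum_{j\le x}e(j\beta)+o(x).$$
For all other $\theta$, $S(x,\theta)\log x=o(x)$. So the primes are regular, with $\alpha=1$ and $c(h/k)=\mu(k)/\varphi(k)$. For $z\neq0$, the numbers $\Lambda_0=\operatorname{Li}_2(z)$ and $\Lambda_{1/2}=\operatorname{Li}_2(-z)$ are not both in $(-\infty,0]$. Hence $\lambda(z)>0$.

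**(M2) cannot be omitted.** For irrational $\beta$, the weights $a_j=1-\cos2\pi j\beta$ are regular and satisfy (M1). Here $\Lambda_{\pm\beta}(-1)=1/2$. Every other $\Lambda_\theta(-1)$ is real and at most $\pi^2/24<1/2$. So the dominant frequencies at $z=-1$ are the irrational points $\pm\beta$.

**$\lambda$ can vanish.** For $a_j=\sum_{d\mid j}d^{-2}$ we have $\alpha=1$ and $\Lambda_{h/k}(z)=k^{-3}\sum_m(m,k)^3z^m/m^2$. For $-1/10<z<0$ all these numbers are negative, so $\lambda(z)=0$.

### 4.2 The hypotheses for polynomial values, and Theorem 3(b)

Since $f$ is periodic modulo $k$, each $D_{r,k}$ is a finite sum of series $\sum_{y\ge1}f_1(y)^{-s}$ with $\deg f_1=\ell$. On vertical strips,
$$f_1(y)^{-s}=(c_0y^\ell)^{-s}\big(1-c_1s/y+O((1+|s|)^2y^{-2})\big).$$
So each series equals $c_0^{-s}(\zeta(\ell s)-c_1s\zeta(\ell s+1))$ plus a function that is holomorphic and of polynomial growth for $\operatorname{Re}s\ge-1/(2\ell)$. This proves (M1).

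Condition (M2) follows from Weyl's estimate in the following form [GT, §4]. If a real polynomial $P$ of degree $\ell$ has leading coefficient $\beta$ and $|\sum_{y\le Y}e(P(y))|\ge\varepsilon Y$, then $\|k\beta\|\le CY^{-\ell}$ for some $1\le k\le C=C(\varepsilon,\ell)$. Apply it to $P=\theta f$ with $Y\asymp x^{1/\ell}$, noting that the leading coefficient of $f$ is rational.

For $f(x)=x^\ell$ we have
$$D_{r,k}(s)=k^{-\ell s}\sum_{1\le x\le k,\ x^\ell\equiv r}\zeta(\ell s,x/k).$$
Part (b) follows from (7) and the values $\zeta(0,u)=\frac12-u$ and $\zeta'(0,u)=\log(\Gamma(u)/\sqrt{2\pi})$.

### 4.3 Positivity in Theorem 3(a)

Suppose that $\lambda(z)=0$ and $z\ne0$. Then every nonzero $\Lambda_\theta(z)$ has $|\arg\Lambda_\theta(z)|\ge(1+\alpha)\pi/2$. Hence
$$|\Lambda_\theta(z)|\sin(\pi\alpha/2)\le-\operatorname{Re}\Lambda_\theta(z).\tag{9}$$

For a large prime $p$, let $r_m(u)=\#\{x\in\mathbb F_p:mf(x)=u\}$. Since $c(h/p)=p^{-1}\sum_xe(hf(x)/p)$, orthogonality gives
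$$B_p(u):=\sum_{h=1}^{p-1}\Lambda_{h/p}(z)e(-hu/p)=\sum_{m\ge1}\frac{z^m}{m^{1+\alpha}}\,(r_m(u)-1).$$
We have $r_m(u)\le\ell$ unless $p\mid m$ and $u=0$, in which case $r_m(u)=p$. So $B_p(0)=O(1)$, and (9) gives $\sum_{h\neq0}|\Lambda_{h/p}(z)|=O(1)$.

By (5), $\max_{h\ne0}|\Lambda_{h/p}(z)|\to0$ as $p\to\infty$. Parseval's identity now yields
$$\frac1p\sum_{u}|B_p(u)|^2=\sum_{h\neq0}|\Lambda_{h/p}(z)|^2\to0.\tag{10}$$

By (8) we can fix $M$ with $\sum_{m>M}m^{-1-\alpha}<|\operatorname{Li}_{1+\alpha}(z)|/4$. If $u\neq0$ and $r_m(u)=\ell$ for all $m\le M$, then
$$|B_p(u)|\ge(\ell-1)|\operatorname{Li}_{1+\alpha}(z)|/2 .$$
To contradict (10), it suffices to find $\gg p$ such $u$ for infinitely many $p$.

Choose $u_0\in\mathbb Z$ such that each $mf(X)-u_0$ with $m\le M$ has distinct roots. Infinitely many primes $p$ split completely in the field generated by all these roots. For such a large $p$, let $L$ be the splitting field of $\prod_{m\le M}(mf(X)-u)$ over $\mathbb F_p(u)$.

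The place $u=u_0$ splits completely in $L$, so the constant field of $L$ is $\mathbb F_p$. The degree of $L$ is at most $(\ell!)^M$. Its ramification is tame and lies over boundedly many points, so its genus is bounded independently of $p$.

By the Hasse–Weil bound, $L$ has $p+O(\sqrt p)$ rational places. They lie over $\gg p$ values $u\in\mathbb F_p$. Discard $u=0$ and the boundedly many zeros of the discriminants. For each remaining $u$, every $mf(X)-u$ with $m\le M$ has $\ell$ distinct roots in $\mathbb F_p$. ∎

### 4.4 Proof of Theorem 3(c)

Here all implied constants are absolute, and $\ell$ is large. Put $Z=\zeta(1+\alpha)$, so that $\ell\le Z\le\ell+1$. For $\theta=h/k$ in lowest terms, let $\pi_\theta$ be the proportion of $x\bmod k$ with $ze(\theta x^\ell)=1$. We claim that
$$\Lambda_\theta(z)=\pi_\theta Z+O(\ell^{3/5}).\tag{11}$$

The numbers $\Lambda_\theta$, $\pi_\theta$ and $c(\theta)$ are averages over $x\bmod k$. Let $\Lambda^*_\theta$, $\pi^*_\theta$ and $c^*(\theta)$ be the same averages over units. Then $\Lambda_\theta=k^{-1}\sum_x\Lambda^*_{\theta x^\ell}$, and likewise for $\pi_\theta$. So it suffices to prove (11) for the starred quantities.

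*Small denominators.* If $y\ne1$ is a $bk$-th root of unity, partial summation gives $\operatorname{Li}_{1+\alpha}(y)\ll\log(bk)$. This settles the case $\log k\le\ell^{3/5}$.

*Large denominators.* Now let $\log k>\ell^{3/5}$. Then $k\neq b$, so $\pi^*_\theta=0$. We show that $|\Lambda^*_\theta|\le2$.

Put $\gamma(p^e)=\max_{p\nmid h}|c^*(h/p^e)|$ for $e\geq1$, and $\gamma(p^e)=1$ for $e\le0$. Give the integer $m$ probability $m^{-1-\alpha}/Z$. The valuations $v_p(m)$ are then independent, and $\Pr(v_p(m)\ge v)\le p^{-v}$. By the Chinese remainder theorem,
$$|\Lambda^*_\theta|\le Z\prod_{p^e\|k}W_p,\qquad W_p=\mathbb E\,\gamma(p^{e-v_p(m)})\le1 .$$

We need two bounds for $W_p$. The $\ell$-th powers of units modulo $p^e$ contain $1+p^{e-1}\mathbb Z$ if $e\ge v_p(\ell)+3$, or if $p\nmid2\ell$ and $e\ge2$. In these cases $\gamma(p^e)=0$. Hence
$$W_p\le p^{-(e-v_p(\ell)-2)}.\tag{12}$$
Next, Heath-Brown and Konyagin [HK] proved that $\sum_{x\bmod p}e(hx^d/p)\ll d^{3/8}p^{3/4}$ for $d\mid p-1$ and $p\nmid h$. So for $p\nmid2\ell$ and $d=(\ell,p-1)$,
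$$W_p\le\gamma(p)+1/p\ll d^{3/8}p^{-1/4}.\tag{13}$$

Suppose that $\prod W_p>1/\ell$. Then (12) gives $k\le\ell^2\prod_{p\mid k}p^2$, and (13) gives $p\ll\ell^6$ for each $p\mid k$.

Only $O(\log\ell)$ primes $p\mid k$ divide $2\ell$ or have $W_p\le1/2$. By (13), each of the others satisfies $p\equiv1\pmod d$ and $p\ll d^{3/2}$ for some $d\mid\ell$. There are $\ll\sum_{d\mid\ell}d^{1/2}=\ell^{1/2+o(1)}$ such primes. Hence $\log k\le\ell^{1/2+o(1)}$, a contradiction. Thus $|\Lambda^*_\theta|\le Z/\ell\le2$, and (11) is proved.

*Maximizing $\pi_\theta$.* Let $P\ge1/b$ be the proportion of $x\bmod b$ with $x^\ell\equiv1$. If $\pi_\theta>0$, then $b\mid k$. If moreover $k=b$, then $\pi_\theta=P$ and
$$\Lambda_\theta(z)=\frac1b\sum_{x\bmod b}\operatorname{Li}_{1+\alpha}\big(z^{1-x^\ell}\big),\tag{14}$$
which does not depend on $\theta$.

In general, let $p^e\|k$ and $p^{e'}\|b$. The local condition on $x$ is $x^\ell\equiv p^{e-e'}u\pmod{p^e}$ for some unit $u$. Its density is at most that of $x^\ell\equiv1\pmod{p^{e'}}$. If $e>e'$, the condition forces $p\mid x$, and the density is at most $1/p$ times this. So $\pi_\theta\le P/2$ when $k\ne b$.

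Finally, $PZ\ge\ell^{2/3}$, which dominates the error in (11). The last statement of Lemma 9 completes the proof. ∎

### 4.5 Proof of Corollary 4

Let $z=e(1/3)$. Then $p(r,3;n)=\frac13Q_n(1)+\frac23\operatorname{Re}(z^{-r}Q_n(z))$.

For odd $\ell$, the dominant frequencies are $1/3$ and $2/3$, and (14) equals $3^{-1-\alpha}Z>0$. Since $\kappa_{2/3}=1/6$ and $\kappa_{1/3}=-1/6$, the term $\theta=2/3$ dominates in (1). Its amplitude is a positive multiple of $(1-\bar z)^{1/6}(1-z)^{1/2}$, which has argument $-\pi/18$.

So the three counts are ordered as the numbers $\cos(2\pi(n-r)/3-\pi/18)$. For $r=n,\ n-1,\ n+1$ these are $\cos10^\circ>\cos110^\circ>\cos130^\circ$.

For even $\ell$, only $2/3$ is dominant. Now (14) equals $\frac23Z+\frac13\operatorname{Li}_{1+\alpha}(z)$, which is not real. Hence
$$\arg(z^{-n}Q_n(z))=\beta n^{1/(\ell+1)}+\gamma+o(1)$$
with $\beta\ne0$. This is equidistributed modulo $2\pi$, and each ordering corresponds to an arc of length $\pi/3$. ∎

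## 5. Proof of Theorem 5

**Part (a).** Let $\eta=e(1/b)$ and $v_m=(\eta^{-mr}-\eta^{-mr'})/b$, so that $v_1\ne0$. For $s>0$,
$$H(s):=\sum_n\Delta(n)e^{-ns}=\sum_{m=1}^{b-1}v_mF(\eta^m,e^{-s}).$$
For $2\le m\le b-2$, the ratio $|1-\eta x|/|1-\eta^mx|$ is at most $1$ on $[0,1]$ and at most a constant less than $1$ on $[1/e,1]$. Since $A(1/s)\to\infty$, the terms $m=1$ and $m=b-1$ dominate as $s\to0$:
$$H(s)=2|v_1F(\eta,e^{-s})|\big(\cos(\vartheta(s)+\arg v_1)+o(1)\big),\qquad \vartheta(s)=-\sum_ja_j\arg(1-\eta e^{-js}).$$

Every term of $\vartheta(s)$ is nonnegative, so $\vartheta(s)\gg A(1/s)$. By continuity, $[s,\infty)$ therefore contains $\gg A(1/s)$ points $s'$ at which $H$ alternates in sign and $|H(s')|\ge|v_1F(\eta,e^{-s'})|$.

A long enough partial sum of $H$ has the same signs at these points. By Descartes' rule of signs, its coefficients have $\gg A(1/s)$ sign changes. This proves the first statement.

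Under (R1), take $s=Ct$ with a large constant $C$. For $s'\ge s$, (3) and (4) give
$$\sum_{m>n}|\Delta(m)|e^{-ms'}\le e^{-CN/2}F(1,e^{-t})\le e^{-CN/2+O(N)},\qquad |F(\eta,e^{-s'})|\ge e^{-g(t)}\geq e^{-O(N)}.$$
The implied constants do not depend on $C$. So the partial sum up to $n$ is long enough. Finally, $A(1/s)\asymp N$. ∎

For part (b) we need a lemma that Boyer and Parry proved for $\alpha=1,2$ (see [BP2] and [BFM, §3]).

**Lemma 10.** *For $\alpha>0$, the function $\operatorname{Re}\big(\operatorname{Li}_{1+\alpha}(e^{i\phi})^{1/(1+\alpha)}\big)$ is strictly decreasing on $[0,\pi]$.*

*Proof.* Let $z=e^{i\phi}$ with $0<\phi<\pi$. For $s>0$,
$$\operatorname{Li}_s(z)=\int_0^1\frac{z\,d\mu_s(x)}{1-xz},\qquad d\mu_s=\frac{(\log 1/x)^{s-1}}{\Gamma(s)}\,dx .$$
So $\vartheta_s:=\arg\operatorname{Li}_s(z)$ lies in $(0,\pi)$. Also
$$|\operatorname{Li}_s(z)|^2=\iint\operatorname{Re}\Big(\frac1{1-xz}+\frac1{1-y\bar z}-1\Big)\frac{d\mu_s(x)\,d\mu_s(y)}{1-xy},$$
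and the integrand decreases in $\phi$.

Since $\frac{d}{d\phi}\operatorname{Li}_{1+\alpha}=i\operatorname{Li}_\alpha$, the decrease of $|\operatorname{Li}_{1+\alpha}|$ means that $\vartheta_\alpha\ge\vartheta_{1+\alpha}$. The derivative of the function in the lemma is a positive multiple of $-\sin\big(\vartheta_\alpha-\frac{\alpha}{1+\alpha}\vartheta_{1+\alpha}\big)$, which is negative. ∎

**Part (b).** By (R3), $\sup_{\theta\ne0}|c(\theta)|<1$. So there is $\delta>0$ with $|\Lambda_\theta(z)|\le\zeta(1+\alpha)-\delta$ for all $\theta\neq0$ and $|z|\le1$.

As $b\to\infty$, we have $\Lambda_0(e(1/b))\to\zeta(1+\alpha)$. So for large $b$, the only dominant frequency at $e(\pm1/b)$ is $0$. By Lemma 10, $\lambda$ is strictly smaller at all other nontrivial $b$-th roots of unity.

Apply Theorem 2 at $e(\pm1/b)$ and Theorem 1(i) at the other roots. For powers, $|c(\theta)|<1$ when $\theta\ne0$ because both $0$ and $1$ are $\ell$-th power residues. ∎

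## 6. Proof of Theorem 6 and Corollary 7

It suffices to show that every sequence of good integers has a subsequence along which the conclusion holds. So we may assume that $n$ is fixed modulo $k_0$. For $\phi\in\mathbb T$ consider the subharmonic functions
$$u_n(\phi,\xi)=N^{-1}\log\big|Q_n\big(e(\phi)e^{t\xi}\big)\big|,\qquad\xi\in\mathbb C .$$
Write $U=U(e(\phi))$ and $\lambda=\lambda(e(\phi))$. We will show that $u_n(\phi,\cdot)\to\max(U,\operatorname{Re}\xi)$ in $L^1_{\rm loc}$ for almost every $\phi$.

### Step 1. An upper bound beyond the unit circle

Let $\Sigma=\bigcup_{m\ge1}E_{1/m}$, a countable set. Exclude the countably many $\phi$ with $\phi+j\theta=0$ for some $j\ge1$ and $\theta\in\Sigma$. We claim that, for each fixed $V$,
$$u_n(\phi,\xi)\le\max(U,\operatorname{Re}\xi)+o(1)\quad\text{uniformly for }|\xi|\le V.\tag{15}$$

Put $z=e(\phi)e^{t\xi}$. Fix $J\ge2V/\lambda$, and split the product as $F=F_{\le J}F_{>J}$. For $|q|\le e^{-\lambda t}$ and $j>J$ we have $|zq^j|\le e^{-j\lambda t/2}$.

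By (3), the $m$-th term of the expansion (4) for $\log F_{>J}(z,q)$ is therefore $O(m^{-1-\alpha/2}N)$. For fixed $m$, it differs from the $m$-th term for $\log F(e(\phi),q)$ by $O(tN+1)$. Hence
$$\log F_{>J}(z,q)=\log F(e(\phi),q)+o(N)\quad\text{uniformly for }|q|\le e^{-\lambda t}.\tag{16}$$

The singularities of $F_{\le J}(z,\cdot)$ are among the points $e(\beta)e^{-t\xi/j}$ with $j\le J$ and $\phi+j\beta=0$. None of these finitely many $\beta$ lies in $\Sigma$.

Fix $0<\varepsilon<1$ and put $\sigma=\max(\lambda,\operatorname{Re}\xi+\varepsilon)$. From the disc $|q|\le e^{-\lambda t}$ remove the notches
$$|\arg (qe(-\beta))|<(V+1)t,\qquad|q|>e^{-\sigma t}.$$
The remaining region is star-shaped and lies at distance $\gg t$ from every singularity. We apply Cauchy's formula on its boundary, where $|F_{\le J}|\le t^{-O(1)}=e^{o(N)}$.

On the circular part, (6) and (16) bound the integrand by $e^{(U+o(1))N}$. On the notch boundaries, Lemma 8(b) gives $\log F(e(\phi),q)=o(N)$, because $\beta\notin\Sigma$. There the integrand is at most $e^{(\sigma+o(1))N}$. Since $\lambda<U$ and $\varepsilon$ is arbitrary, (15) follows.

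### Step 2. The value at $\xi=0$

We show that $u_n(\phi,0)\to U$ in measure.

By (7), the relevant functions $\Lambda_\theta(e(\phi))$ are analytic near each irrational $\phi$. So a dominant saddle there extends to a real-analytic family $(\theta,w(\phi))$. By continuity, these families contain all dominant saddles at nearby points. The real parts of two families agree either identically or at isolated points. Hence almost every $\phi$ lies in an interval on which the dominant saddles are given by a fixed list of families. We work on such an interval.

Let $w_1,\dots,w_L$ be the distinct functions in the list. The frequencies attached to $w_l$ form a whole class of $\theta$ with the same function $\Lambda_\theta$. For irrational $\phi$ all $\kappa_\theta$ vanish, and Theorem 2 gives
$$Q_n(e(\phi))=(t/n)^{1/2}e^{NU}\big(P_n(\phi)+o(1)\big),\qquad P_n(\phi)=\sum_{l=1}^LC_l(\phi)e^{iN\gamma_l(\phi)}.\tag{17}$$
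Here $\gamma_l=(1+1/\alpha)\operatorname{Im}w_l$, and $C_l$ is a nonzero multiple of the sum of $e(-n\theta)\omega_\theta(z)$ over the class, at $z=e(\phi)$.

That sum is holomorphic in the disc and across the arc. It is nonzero at $z=0$, because $\omega_\theta(0)=1$ and $n$ is good. So $C_l\ne0$ almost everywhere.

Next, $\gamma_l-\gamma_{l'}$ is nonconstant for $l\ne l'$. Otherwise $w_l-w_{l'}$ would be a nonzero constant. But both functions tend to $0$ when continued to $z=0$ along a path avoiding the zeros of the $\Lambda_\theta$. So the numbers $\gamma_l'(\phi)$ are distinct for almost every $\phi$.

At a point $\phi$ with both properties, uniformly for $0\le y\le1$,
$$P_n(\phi+y/N)=\sum_lC_l(\phi)e^{iN\gamma_l(\phi)}e^{i\gamma_l'(\phi)y}+o(1).$$
The sums on the right lie in a compact family of nonzero analytic functions of $y$. Therefore
$$\lim_{\delta\to0}\limsup_{n\to\infty}\operatorname{meas}\{y\in[0,1]:|P_n(\phi+y/N)|<\delta\}=0 .$$
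Integrating over $\phi$ gives the same statement for $\operatorname{meas}\{\phi:|P_n(\phi)|<\delta\}$. With (17), this proves convergence in measure.

### Step 3. A value further out

Fix a real $v>\max U$. The leading coefficient of $Q_n$ is $\binom{n+a_1-1}{n}=e^{o(N)}$. So Jensen's formula gives
$$\int_{\mathbb T}u_n(\phi,v)\,d\phi\ge v-o(1).$$
The functions $u_n(\cdot,v)$ are uniformly bounded above, because $|Q_n(z)|\le|z|^nQ_n(1)$ for $|z|\ge1$. By (15), $\limsup u_n(\phi,v)\le v$ almost everywhere. Together these facts give $u_n(\cdot,v)\to v$ in $L^1(\mathbb T)$.

### Step 4. Counting the zeros

Pass to a subsequence along which the limits in Steps 2 and 3 hold almost everywhere. Fix a $\phi$ for which they and (15) hold.

We use the compactness theorem for subharmonic functions [Hö, Theorem 4.1.9]. A sequence that is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u$. Along that subsequence, $\limsup u_n\le u$ pointwise.

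Any such limit of $u_n(\phi,\cdot)$ satisfies
$$u\le\max(U,\operatorname{Re}\xi),\qquad u(0)\ge U,\qquad u(v)\ge v .$$
Since $0<U<v$, the maximum principle gives $u=U$ on $\operatorname{Re}\xi<U$ and $u=\operatorname{Re}\xi$ on $\operatorname{Re}\xi>U$. So $u_n(\phi,\cdot)\to\max(U,\operatorname{Re}\xi)$ in $L^1_{\rm loc}$.

Now take Laplacians. The zero-counting measures in the $\xi$-plane, multiplied by $2\pi/N$, converge to length measure on the line $\operatorname{Re}\xi=U$. Let $Z_n(\phi)$ count the zeros with $|\operatorname{Re}\xi-U|<\varepsilon/2$ and $0<\operatorname{Im}\xi<2\pi$. Then $Z_n(\phi)\sim N$ for almost every $\phi$.

A given zero is counted only for $\phi$ in an interval of length $t$. Since $U$ is uniformly continuous, every counted zero satisfies the inequality in Theorem 6 once $n$ is large. Let $I'$ be a closed arc inside the interior of $I$. By Fatou's lemma, the number of zeros described in the theorem is at least
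$$t^{-1}\int_{e(\phi)\in I'}Z_n(\phi)\,d\phi\ge(|I'|-o(1))\,n .$$
Letting $I'$ exhaust $I$ gives the lower bound. The upper bound follows from the lower bound for the complementary arc, since there are only $n$ zeros. ∎

### Proof of Corollary 7

For $a_j=j^{\alpha-1}$ we have $K=\Gamma(1+\alpha)$ and $\Lambda_{h/k}(z)=k^{-1-\alpha}\operatorname{Li}_{1+\alpha}(z^k)$. For $\alpha=1,2$, the terms $k=1,2$ show that $\lambda>0$ on the circle.

For $\alpha=1$, only $k\le3$ can be dominant [BP2, §3]. For $\alpha=2$, only $k\le2$ can be dominant, because Lemma 10 gives
$$\lambda\ge\tfrac12\big(\tfrac34\zeta(3)\big)^{1/3}>\tfrac13\zeta(3)^{1/3}.$$
The sums in the definition of a good integer are thus among $1$, $(-1)^n$ and $2\cos(2\pi n/3)$. They never vanish, so Theorem 6 applies to all $n$.

It remains to locate the largest zero for $a_j=1$. Put $B=U(1)=\pi\sqrt{2/3}$. The lower bound follows from Theorem 6 on short arcs around $1$.

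For the upper bound, subtract $1$ from each part and conjugate. This gives
$$x^nQ_n(1/x)=\sum_{m\ge0}(p(m)-d_m)x^m,$$
where $p(m)$ is the partition function and $d_m$ counts the partitions of $m$ with a part larger than $n-m$.

If $2m\le n$, then $d_m=0$. Otherwise, deleting the largest part gives
$$d_m\le2m\,p(2m-n)\le2m\,e^{B\sqrt{2m-n}}\le2m\,e^{Bm/\sqrt n}.$$
So for $|x|\le e^{-(B+\varepsilon)/\sqrt n}$, the sum $\sum d_mx^m$ is exponentially small in $\sqrt n$. On the other hand, Euler's pentagonal number theorem gives $|\sum p(m)x^m|\ge1-|x|\gg n^{-1/2}$. Hence for large $n$, $Q_n$ has no zero with $|z|\ge e^{(B+\varepsilon)/\sqrt n}$. ∎
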